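\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ag}{\mathsf{A}_g}
\newcommand{\mg}{\mathsf{M}_g}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\title[Constant factors of Jacobians]{Constant factors of Jacobians via curves through general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the constant part of a family of Jacobians in terms of the freedom with which the curves move. Let $X$ be a smooth complex projective variety of irregularity $q$ and Albanese dimension at least two, and assume that curves of genus $g$ pass through $j$ general points of $X$. We prove that $q=O(g/\sqrt j)$, apart from the contribution of at most one irrational pencil, over which the curves have small degree. The constant is explicit and does not depend on $\dim X$, and the order $\sqrt j$ is optimal. It follows that Xiao's conjectural inequality on the relative irregularity holds as soon as $j\geq 129$. We also prove it for every irreducible curve of self-intersection at least $16$ on a surface of maximal Albanese dimension.
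\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the subvarieties of the Torelli locus along which the Jacobian has a constant isogeny factor. We work over $\C$.

Such subvarieties arise in the study of the Coleman--Oort conjecture. Frediani, Penegini and Porru \cite{fpp} considered families of Galois coverings of curves of genus $g'\geq1$ that give Shimura subvarieties of $\ag$ for a numerical reason. They observed that the Prym map of such a family has positive dimensional fibres. On these fibres the Jacobian has a constant factor of dimension $g-g'$, and a theorem of Xiao then gives $g\leq 6g'+1$. Their classification was completed in \cite{fgs}, and the recent preprint \cite{chen} proves the Coleman--Oort conjecture for $g\geq1000$. The problem behind their bound is still open: how large can the constant factor be?

Let $q$ be the dimension of a constant factor in a non-isotrivial family of Jacobians of genus $g$. Xiao proved that $q\leq(5g+1)/6$ \cite{xiao}. He also proved that
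\begin{equation}\label{X}\tag{$*$}
q\leq\frac{g+1}{2}
\end{equation}
if the base is $\PP^1$ \cite{xiao2}, and he conjectured \eqref{X} in general. Pirola \cite{pirola} found a counterexample, which lies in one of the families of \cite{fpp}, and others were given in \cite{ap}. The modified conjecture $q\leq g/2+1$ was proved by Barja, Gonz\'alez-Alonso and Naranjo \cite{bgn} for fibres of maximal Clifford index.

The curves of the family map to a fixed abelian variety and sweep out a subvariety $X$ of it. We show that $q$ is controlled by the number of general points of $X$ through which they pass (Definition \ref{transitive}). No assumption is made on the Clifford index, on the base of the family or on the abelian variety.

\begin{teo}\label{main}
Let $X$ be a smooth projective variety of irregularity $q$ and Albanese dimension at least $2$. Assume that a family of curves of genus $g$ passes through $j\geq5$ general points of $X$, and set $\kappa=\sqrt{(j-1)/8}$. Then one of the following holds.
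\begin{enumerate}
\item $2g-2\geq\kappa(q+1)$.
\item There is a fibration $X\to D$ onto a curve of genus $b\geq2$, the curves have degree $e$ over $D$ with $2\leq e<\kappa$, and
$$2g-2\geq e(2b-2)+\kappa(q-b+1).$$
\end{enumerate}
In particular, if $j\geq129$, then $q\leq(g-1)/2$.
\end{teo}

So for large $j$, a constant factor of dimension proportional to $g$ has essentially one source: the curves are coverings of small degree of a fixed curve. The examples in section 4 show that case (2) cannot be omitted, that $\sqrt j$ is the right order of growth, and that the coefficient $1/2$ cannot be lowered for any $j$.

In terms of moduli we obtain the following.

\begin{cor}\label{moduli}
Let $\CC\to T$ be a family of smooth curves of genus $g\geq2$ whose image in $\mg$ has dimension $d$. Let $\varphi\colon\CC\to A$ be a morphism to an abelian variety of dimension $q\geq1$, such that no fibre maps into a translate of a proper abelian subvariety. Set $n=\dim\varphi(\CC)$.
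\begin{enumerate}
\item If $d>64\,n(n-1)$, then \eqref{X} holds.
\item If $A$ is simple and $\varphi$ maps the general fibre birationally onto its image, then $d\leq\binom n2\lceil 32g^2/q^2\rceil$.
\end{enumerate}
\end{cor}

On a surface the curve need not move. Mendes Lopes, Pardini and Pirola \cite{mpp} studied curves with $C^2>0$ and small arithmetic genus on irregular surfaces. The next theorem shows that those violating \eqref{X} have $C^2\leq15$.

\begin{teo}\label{surfaces}
Let $S$ be a smooth projective surface of irregularity $q$ and Albanese dimension $2$. If $C\subset S$ is an irreducible curve with $C^2\geq16$, then $p_a(C)\geq2q+5$.
\end{teo}

These results fall short of the modified Xiao conjecture, since they do not apply to an arbitrary one-parameter family. They do not decide the Coleman--Oort conjecture in any new genus.

We outline the proof of Theorem \ref{main}. The holomorphic one-forms on $X$ carry a Harder--Narasimhan filtration for the slope ``dimension over generic rank''. An argument of Castelnuovo--de Franchis type, as in \cite{catanese}, turns it into a tower of fibrations. We bound from below the canonical volume of each fibre in the tower, using a balanced metric in the sense of Kempf and Ness \cite{kn}, the Khovanskii--Teissier inequality and the Clifford--Severi inequality of \cite{barja,bps}. These bounds are multiplied as in Kawamata's appendix to \cite{zhang}, and are converted into bounds on the degree of the curves by imposing multiple points, as in Lehmann's work on mobility \cite{lehmann}. Each relative canonical class is weighted by the inverse of its slope. This choice allows a summation by parts, which makes the result independent of $\dim X$.

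The paper is organised as follows.

In section 2 we estimate the degree of a divisor on a family of curves through general points.

In section 3 we construct the tower and bound the volumes.

In section 4 we prove Theorem \ref{main} and Corollary \ref{moduli} and we give examples.

In section 5 we prove Theorem \ref{surfaces}.

\section{Families of curves}

\begin{say}
Varieties are irreducible, and a fibration is a surjective morphism with connected fibres. If $L$ is a $\QQ$-divisor on a projective variety of dimension $n$, its volume is $\vol(L)=\lim n!\,h^0(kL)/k^n$, the limit being taken over sufficiently divisible $k$.

A \emph{family of curves of genus $g$} on a smooth projective variety $Y$ consists of a smooth projective morphism $\CC\to T$ onto a smooth variety, whose fibres $C_t$ are connected curves of genus $g$, and of a morphism $\varphi\colon\CC\to Y$ whose restrictions $\varphi_t$ to the fibres are not constant. We do not require $\varphi_t$ to be birational onto its image. We set $L\cdot C:=\deg\varphi_t^*L$.
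\end{say}

\begin{defin}\label{transitive}
The family \emph{passes through $j$ general points} of $Y$ if the induced morphism
$$\CC^j:=\CC\times_T\dots\times_T\CC\longrightarrow Y^j$$
is dominant.
\end{defin}

\begin{say}\label{push}
Assume that this holds with $j\geq2$. Let $Y\dashrightarrow Y'$ be a dominant rational map to a smooth projective variety of positive dimension. The composition $\CC\dashrightarrow Y'$ is defined outside a subset of codimension two, so it becomes a morphism after shrinking $T$. We get a family of curves of the same genus through $j$ general points of $Y'$. In particular we may change birational models freely.
\end{say}

\begin{lemma}\label{mobile}
Let $m\geq1$ and assume that a family of curves of genus $g$ passes through $m+1$ general points of $Y$. Set $n=\dim Y$.
\begin{enumerate}
\item For every big $\QQ$-divisor $L$ we have $L\cdot C\geq m^{1-1/n}\vol(L)^{1/n}$.
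\item $2g-2\geq K_Y\cdot C+(n-1)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $\CC^{m+1}$ contains a dense open subset of $Y^{m+1}$. Hence there are distinct points $y_1,\dots,y_m$ such that the curves through all of them cover a dense subset of $Y$. Let $\mu>0$ be rational with $m\mu^n<\vol(L)$. Vanishing to order $k\mu$ at these points imposes $m(k\mu)^n/n!+O(k^{n-1})$ conditions. So for large divisible $k$ there is $\Delta\in|kL|$ with multiplicity at least $k\mu$ at each $y_i$. Some curve through the $y_i$ is not contained in $\Delta$, and therefore $kL\cdot C\geq mk\mu$. Now let $\mu$ tend to $(\vol(L)/m)^{1/n}$.

(2) Let $(t,x_1,\dots,x_{m+1})$ be a general point of $\CC^{m+1}$. Let $N$ be the quotient of $\varphi_t^*T_Y$ by the saturation of $T_{C_t}$. It is a vector bundle of rank $n-1$, and $\deg N\leq2g-2-K_Y\cdot C$. The tangent vectors to $T$ at $t$ give sections of $N$. By generic smoothness of $\CC^{m+1}\to Y^{m+1}$, these sections surject onto $\bigoplus_iN_{x_i}$. Thus $N(-x_1-\dots-x_m)$ is generated by global sections at $x_{m+1}$, so it has non-negative degree.
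\end{proof}

\section{Semistable spaces of one-forms}

\begin{say}
Let $Y$ be a smooth projective variety and let $U\subset H^0(Y,\Omega^1_Y)$ be a subspace. We denote by $\rk U$ the rank of the evaluation map $U\to\Omega^1_{Y,y}$ at a general point $y$. A nonzero subspace $V$ is \emph{semistable of slope $s$} if $\dim V=s\rk V$ and $\dim U\leq s\rk U$ for every $U\subset V$.
\end{say}

\begin{lemma}\label{cdf}
Let $V\subset H^0(Y,\Omega^1_Y)$ and $\sigma>1$. Assume that $U\subset V$ maximises $\delta_\sigma(U):=\dim U-\sigma\rk U$ among the subspaces of $V$. Let $\mathcal K\subset\C(Y)$ be the field of functions $h$ such that $dh$ lies in the $\C(Y)$-span of $U$. Then $\mathcal K$ is algebraically closed in $\C(Y)$ and has transcendence degree $\rk U$. If $G$ is the general fibre of the corresponding fibration, on smooth models, then
$$U=\{w\in V: w|_G=0\}.$$
\end{lemma}

\begin{proof}
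Differentiating a minimal polynomial shows that $\mathcal K$ is algebraically closed in $\C(Y)$. Set $k=\rk U$, and let $k'\leq k$ be the transcendence degree of $\mathcal K$. Choose $w_1,\dots,w_k\in U$ independent over $\C(Y)$.

If a rational form $\sum c_iw_i$ is closed, then $\sum dc_i\wedge w_i=0$. Hence $dc_i\wedge w_1\wedge\dots\wedge w_k=0$ for all $i$, that is $c_i\in\mathcal K$. This applies to the elements of $U$ and to the differentials of a transcendence basis of $\mathcal K$. The functions in $\mathcal K$ are constant on $G$. So $U|_G$ is spanned over $\C$ by the forms $w_i|_G$, and these satisfy $k'$ independent linear relations. Thus $\dim U|_G\leq k-k'$.

Set $U'=\{w\in V:w|_G=0\}$. This space does not depend on the general fibre $G$, because a holomorphic form on $G$ vanishes if and only if its cohomology class does. Hence $\rk U'\leq k'$. Moreover $\dim U'\geq\dim U-(k-k')$, so
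$$\delta_\sigma(U')\geq\delta_\sigma(U)+(\sigma-1)(k-k').$$
By maximality $k'=k$. Then $U\subset U'$, and maximality gives $U=U'$.
\end{proof}

\begin{say}\label{tower}
Let $X$ be a smooth projective variety and set $W=H^0(X,\Omega^1_X)\neq0$. The function $\rk$ is submodular. So the vertices of the upper convex hull of the points $(\rk U,\dim U)$ are attained by unique subspaces, and these are nested. This is the Harder--Narasimhan filtration
$$0=W_0\subset W_1\subset\dots\subset W_l=W.$$
Set
$$n_a=\rk W_a,\qquad r_a=n_a-n_{a-1},\qquad q_a=\dim W_a/W_{a-1},\qquad s_a=q_a/r_a.$$
Then $s_1>\dots>s_l\geq1$, and both $W_{a-1}$ and $W_a$ maximise $\delta_{s_a}$. In particular
\begin{equation}\label{hn}
\dim U/W_{a-1}\leq s_a(\rk U-n_{a-1})\qquad\text{for all }U\supset W_{a-1}.
\end{equation}
Let $p$ be the number of slopes greater than $1$. Then $p=l$, or else $p=l-1$ and $q_l=r_l$. In both cases
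\begin{equation}\label{last}
\dim W\leq q_1+\dots+q_p+\dim X.
\end{equation}

We apply Lemma \ref{cdf} to $W_a$ with $\sigma=s_a$, for $1\leq a\leq p$. The resulting fields are nested. After a birational modification of $X$ we get fibrations of smooth projective varieties
$$X\to X_p\to\dots\to X_1\to X_0=\{\mathrm{pt}\},\qquad\dim X_a=n_a.$$
A holomorphic one-form that vanishes on the general fibre of such a fibration is a pull-back. Hence $W_a=H^0(X_a,\Omega^1_{X_a})$. Denote by $F_a$ a very general fibre of $X_a\to X_{a-1}$. It has dimension $r_a$.
\end{say}

\begin{lemma}\label{fibre}
The space $V=W_a|_{F_a}$ has rank $r_a$ and is semistable of slope $s_a$.
\end{lemma}

\begin{proof}
The kernel of $W_a\to V$ is $W_{a-1}$, so $\dim V=q_a$. For a fixed subspace $\tilde U$ with $W_{a-1}\subset\tilde U\subset W_a$, a general fibre satisfies
\begin{equation}\label{restr}
\rk(\tilde U|_{F_a})=\rk\tilde U-n_{a-1}.
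\end{equation}
In particular $\rk V=r_a$. There are countably many rational Hodge substructures of $H^1(X_a,\QQ)$. As $F_a$ is very general, \eqref{restr} holds simultaneously for all $\tilde U$ that are the $(1,0)$-part of one of them.

Let $U\subset V$ maximise $\delta_{s_a}$, and let $\tilde U\subset W_a$ be its preimage. By Lemma \ref{cdf}, $\tilde U$ is the kernel of the pull-back to a smooth projective variety $G$. So it is the $(1,0)$-part of the kernel of $H^1(X_a,\QQ)\to H^1(G,\QQ)$. Now \eqref{hn} and \eqref{restr} give $\delta_{s_a}(U)\leq0$.
\end{proof}

\begin{say}\label{tools}
We will use the following known results. Let $F$ be a smooth projective variety of dimension $r$.

(a) If $\beta$ and $\gamma$ are closed semipositive $(1,1)$-forms on $F$, then
$$\Big(\int\gamma^r\Big)\Big(\int\beta^r\Big)^{r-1}\leq\Big(\int\gamma\wedge\beta^{r-1}\Big)^r.$$
This is the Khovanskii--Teissier inequality, see \cite[\S5]{demailly}.

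(b) Let $F$ have maximal Albanese dimension. Then $h^0(K_F\otimes P)\geq\chi(K_F)\geq0$ for all $P\in\Pic^0(F)$, by generic vanishing and semicontinuity. If $\chi(K_F)=0$, the Albanese image is fibred by positive dimensional tori \cite[Theorem 3]{el}.

(c) Let $F$ have maximal Albanese dimension. Then every line bundle $L$ satisfies the Clifford--Severi inequality \cite{barja,bps}
$$\vol(L)\geq r!\min_{P\in\Pic^0(F)}h^0(L\otimes P).$$

(d) Let $f\colon Y\to Z$ be a fibration of smooth projective varieties with very general fibre $F$. There is an ample divisor $H$ on $Z$ such that the restriction
$$H^0(Y,kK_{Y/Z}+f^*H)\longrightarrow H^0(F,kK_F)$$
is surjective for all $k\geq1$. This follows from \cite{bp} and the Ohsawa--Takegoshi theorem, see \cite[\S2]{cao}.
\end{say}

\begin{prop}\label{volume}
For $1\leq a\leq p$ we have $\vol(K_{F_a})\geq r_a!\,(s_a/2)^{r_a}$.
\end{prop}

\begin{proof}
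Write $r=r_a$, $s=s_a$ and $v=q_a$. After a translation, the image of $F_a$ in $\Alb(X_a)$ generates an abelian subvariety $B$ of dimension $v$, and $V=H^0(B,\Omega_B^1)$. Let $F$ be a resolution of this image. The map $F_a\dashrightarrow F$ is generically finite. So $V$ is semistable of slope $s$ on $F$, and it is enough to bound $\vol(K_F)$.

\emph{Step 1: a balanced basis.} Given a basis $w_1,\dots,w_v$ of $V$, declare it orthonormal and set
$$\beta=i\sum_kw_k\wedge\overline{w}_k,\qquad
\rho(u)=\frac{\int iu\wedge\overline u\wedge\beta^{r-1}}{\int\beta^r}\quad(u\in V).$$
Then $\rho$ is a hermitian form of trace $1$. We claim that for every $\varepsilon>0$ there is a basis such that $\rho(u)\leq(1+\varepsilon)/v$ for all unit vectors $u$.

For $|I|=r$ let $w_I\in H^0(K_F)$ be the wedge product of the $w_k$ with $k\in I$. We have $\int\beta^r/r!=\sum_I\|w_I\|^2$ for the $L^2$ norm. This is the squared norm of the linear map $\Lambda^rV\to H^0(K_F)$. Let the basis vary in an $\mathrm{SL}(V)$-orbit, and suppose that the infimum of this norm is zero. By the Hilbert--Mumford criterion there are a basis and integers $c_1\geq\dots\geq c_v$ with sum zero, such that $\sum_{k\in I}c_k<0$ whenever $w_I\neq0$. Set $U_k=\langle w_1,\dots,w_k\rangle$, and let $I$ be the set of indices at which $\rk U_k$ jumps. Then $w_I\neq0$. Since $\rk U_k\geq k/s$ and $r=v/s$,
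$$\sum_{k\in I}c_k=\sum_{k<v}(c_k-c_{k+1})\rk U_k+c_vr\geq\frac1s\sum_kc_k=0,$$
a contradiction.

Therefore $\log\int\beta^r$ is bounded below on the complete manifold $\mathrm{SL}_v(\C)/\mathrm{SU}(v)$, and so its gradient takes arbitrarily small values. Its derivative along $w_k\mapsto e^{tc_k}w_k$ is $2r\sum c_k\rho(w_k)$. Hence, where the gradient is small, all eigenvalues of $\rho$ are close to $1/v$. This proves the claim.

\emph{Step 2: sections of $K_F$.} Fix such a basis. Let $R$ be the semipositive operator on $\Lambda^rV$ such that $\langle R\eta,\eta\rangle$ is the squared $L^2$ norm of the image of $\eta$ in $H^0(K_F)$. Then $\tr R=\int\beta^r/r!$ and $\rk R\leq h^0(K_F)$.

Let $\eta=u_1\wedge\dots\wedge u_r$ with the $u_k$ orthonormal, and set $\gamma=i\sum u_k\wedge\overline u_k$. We have $\langle R\eta,\eta\rangle=\int\gamma^r/r!$. By \ref{tools}(a),
\begin{equation}\label{dec}
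\langle R\eta,\eta\rangle\leq\Big(\sum_k\rho(u_k)\Big)^r\tr R\leq\Big(\frac{1+\varepsilon}s\Big)^r\tr R.
\end{equation}
For general $x\in F$ the kernel of $V\to\Omega^1_{F,x}$ has codimension $r$. Let $\eta_x$ be the wedge product of an orthonormal basis of its orthogonal complement. Evaluation at $x$ vanishes on $\eta_x^\perp\subset\Lambda^rV$, so for every $\eta\in\Lambda^rV$
$$\langle R\eta,\eta\rangle=\int_F|\langle\eta,\eta_x\rangle|^2\,\frac{\beta^r}{r!}.$$
Thus $R$ is the integral of the orthogonal projections onto the lines $\C\eta_x$. Applying \eqref{dec} to $\eta_x$ we get
$$\tr R^2=\int_F\langle R\eta_x,\eta_x\rangle\,\frac{\beta^r}{r!}\leq\Big(\frac{1+\varepsilon}s\Big)^r(\tr R)^2.$$
Since $(\tr R)^2\leq\rk R\cdot\tr R^2$ and $\varepsilon$ is arbitrary, $h^0(K_F)\geq s^r$.

\emph{Step 3: the volume.} Suppose that the image of $F$ in $B$ is invariant under an abelian subvariety $B'$ of dimension $k>0$. The forms coming from $B/B'$ span a space of dimension $v-k$ and rank $r-k$. Semistability gives $v-k\leq s(r-k)=v-sk$, which is impossible as $s>1$. So $F$ is of general type by Ueno's theorem.

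The map $F\to B$ is birational onto its image, hence so is the Albanese map of $F$. The Albanese image is therefore not fibred by tori. By \ref{tools}(b), $K_F\otimes P$ has a nonzero section for all $P\in\Pic^0(F)$. It follows that $h^0(2K_F\otimes P)\geq h^0(K_F)\geq s^r$. Now \ref{tools}(c) gives $2^r\vol(K_F)\geq r!\,s^r$.
\end{proof}

\begin{cor}\label{weighted}
For $1\leq i\leq p$ consider the $\QQ$-divisor
$$L_i=\sum_{a=1}^i\frac1{s_a}K_{X_a/X_{a-1}}$$
on $X_i$, where pull-backs are understood. Then $\vol(L_i)\geq n_i!/2^{n_i}$.
\end{cor}

\begin{proof}
For $i=1$ this is Proposition \ref{volume}. For $i>1$ apply \ref{tools}(d) to $f\colon X_i\to X_{i-1}$. For divisible $k$ and $k'=k/s_i$, the sheaf $f_*\mathcal O(k'K_{X_i/X_{i-1}})\otimes\mathcal O(H)$ contains a trivial subsheaf of rank $h^0(k'K_{F_i})$. Hence
$$h^0(X_i,kL_i)\geq h^0(F_i,k'K_{F_i})\cdot h^0(X_{i-1},kL_{i-1}-H).$$
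Dividing by $k^{n_i}$ and passing to the limit,
$$\frac{\vol(L_i)}{n_i!}\geq\frac{\vol(K_{F_i})}{s_i^{r_i}\,r_i!}\cdot\frac{\vol(L_{i-1})}{n_{i-1}!}.$$
We conclude by Proposition \ref{volume} and induction.
\end{proof}

\section{Bounds on the irregularity}

\begin{proof}[Proof of Theorem \ref{main}]
Set $m=j-1\geq4$, so that $\kappa=\sqrt{m/8}$. By \ref{push} we may replace $X$ by a resolution of the Stein factorisation of its Albanese map. This does not change $q$. A fibration of the new variety onto a curve of genus at least $2$ induces one of the old variety, with the same degree on the curves. So we assume that $X$ has maximal Albanese dimension and that $n=\dim X\geq2$. We use the tower of \ref{tower} and we set
$$k_a=K_{X_a/X_{a-1}}\cdot C,\qquad x_a=k_a/s_a\qquad(1\leq a\leq p).$$

Since $W$ has rank $n$, wedging with $n-n_p$ suitable elements of $W$ shows that $K_{X/X_p}$ is effective. The curves cover a dense subset of $X$, so $K_{X/X_p}\cdot C\geq0$. Moreover $m\geq3\kappa$, so $(n-1)m\geq\kappa(n+1)$. By Lemma \ref{mobile}(2),
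\begin{equation}\label{genus}
2g-2\geq k_1+\dots+k_p+\kappa(n+1).
\end{equation}

Next we claim that
\begin{equation}\label{partial}
x_1+\dots+x_i\geq\kappa\,n_i\qquad\text{if }1\leq i\leq p\text{ and }n_i\geq2.
\end{equation}
Write $\nu=n_i$. The left hand side is $L_i\cdot C$. By \ref{push}, Lemma \ref{mobile}(1) and Corollary \ref{weighted}, it is at least $m^{1-1/\nu}(\nu!)^{1/\nu}/2$. This number is at least $\kappa\nu$ if and only if
$$y_\nu:=(2m)^{\nu/2}\,\nu!/\nu^\nu\geq m.$$
Now $y_2=m$, and $y_{\nu+1}/y_\nu=\sqrt{2m}\,(1+1/\nu)^{-\nu}>1$ because $\sqrt{2m}\geq\sqrt8>\exp(1)$. This proves \eqref{partial}.

Assume first that the inequality in \eqref{partial} holds for every $1\leq i\leq p$. The slopes are positive and decreasing, so summation by parts gives
\begin{align*}
\sum_{a=1}^pk_a&=\sum_{i<p}(s_i-s_{i+1})(x_1+\dots+x_i)+s_p(x_1+\dots+x_p)\\
&\geq\kappa\sum_{a=1}^ps_ar_a=\kappa\sum_{a=1}^pq_a.
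\end{align*}
(If $p=0$ there is nothing to sum.) Together with \eqref{last} and \eqref{genus}, this yields (1).

Otherwise $p\geq1$, $n_1=1$ and $x_1<\kappa$. Then $D=X_1$ is a curve of genus $b=q_1=s_1\geq2$, and $k_1=e(2b-2)$, where $e$ is the degree of the curves over $D$. We have $e\leq e(2b-2)/b=x_1<\kappa$. For $2\leq i\leq p$, \eqref{partial} gives
$$x_2+\dots+x_i\geq\kappa(n_i-1)=\kappa(r_2+\dots+r_i).$$
The same summation by parts shows that $k_2+\dots+k_p\geq\kappa(q_2+\dots+q_p)$. With \eqref{last} and \eqref{genus} we get the inequality in (2). Since $q\geq b$, this inequality excludes $e=1$, which would force $g=b$.

Finally, if $j\geq129$ then $\kappa\geq4$, and in both cases $2g-2\geq4q$.
\end{proof}

To pass from moduli to general points we use the following lemma.

\begin{lemma}\label{sub}
Let $m\geq1$ and let $\varphi\colon\CC\to A$ be a family of curves on an abelian variety. Assume that each curve of $A$ is the image of only finitely many fibres, that $\dim\varphi(\CC)\leq n$ and that $\dim T>m\binom n2$. Then some subfamily sweeps out a variety $X$ of dimension at least $2$ and passes through $m+1$ general points of $X$.
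\end{lemma}

\begin{proof}
Let $X$ be the closure of $\varphi(\CC)$. Since $\dim T>0$ we have $\dim X\geq2$. By induction on $n$ we may assume that $\dim X=n$. If $\CC^{m+1}\to X^{m+1}$ is dominant we are done.

Otherwise let $i$ be maximal such that $\CC^i\to X^i$ is dominant, so that $1\leq i\leq m$. A component of the general fibre of this map has dimension $\dim T-i(n-1)$, and it maps to $T$ with finite fibres. It defines a subfamily with more than $m\binom{n-1}2$ parameters. By maximality of $i$, this subfamily sweeps out a variety of dimension at most $n-1$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
The normalisation of $\varphi(C_t)$ has genus at least $q$. If $\varphi_t$ is not birational onto its image for general $t$, then \eqref{X} follows from the Riemann--Hurwitz formula. So in both parts we may assume that the maps $\varphi_t$ are birational onto their images. After shrinking $T$ and cutting it with general hypersurfaces, we may also assume that $T\to\mg$ has finite fibres and that $\dim T=d$.

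Suppose that $d>m\binom n2$ with $m\geq4$, and let $X$ be a resolution of the variety given by Lemma \ref{sub}. It has Albanese dimension at least $2$, and $\Alb(X)$ surjects onto $A$. In particular $q(X)\geq q$. For $m=128$, Theorem \ref{main} gives (1).

Assume now that $A$ is simple. In case (2) of Theorem \ref{main}, the general fibre of $X\to D$ is not contracted in $A$, so it generates $A$. Hence $q(X)-b\geq q$. In both cases we get $2g>q\sqrt{m/8}$, that is $m<32g^2/q^2$. Since $q\leq g$, we can take $m=\lceil32g^2/q^2\rceil$. This is a contradiction, which proves (2).
\end{proof}

\begin{say}
Example (1). Let $D$ be a hyperelliptic curve of genus $b\geq2$, and let $X=D\times D$, so that $q=2b$. Let $C$ be the preimage of a general curve of bidegree $(a,a)$ under the quadruple covering $X\to\PP^1\times\PP^1$. These curves pass through $j=a^2+2a$ general points, and by adjunction
$$2g-2=8a^2+4a(q-2).$$
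Every fibration of $X$ onto a curve has base of genus at most $q/2$. So either alternative in Theorem \ref{main} implies $2g-2\geq\kappa q/2$. Letting $b\to\infty$, we see that the theorem is false for any $\kappa>8\sqrt j$. Hence the order $\sqrt j$ is optimal.
\end{say}

\begin{say}
Example (2). Let $D$ be as above and let $E$ be an elliptic curve. Set $X=D\times E$, so that $q=b+1$. Let $C$ be the preimage of the graph of a general rational function of degree $a$ under $X\to\PP^1\times\PP^1$. These curves pass through $j=2a+1$ general points. They are double coverings of $D$ branched at $8a$ points, so $g=2b-1+4a$.

For fixed $j$ and $b\to\infty$, the ratio $q/g$ tends to $1/2$. Thus case (2) of Theorem \ref{main} is needed when $\kappa>4$, and the coefficient $1/2$ in the last assertion of the theorem is optimal.
\end{say}

\section{Surfaces}

In dimension two, the Hodge index theorem takes the place of Lemma \ref{mobile}.

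\begin{proof}[Proof of Theorem \ref{surfaces}]
Set $g=p_a(C)$ and $W=H^0(S,\Omega^1_S)$. The curve $C$ is nef, and $q\geq2$.

Assume first that $W$ is semistable, necessarily of slope $q/2$. Steps 1 and 2 in the proof of Proposition \ref{volume} use only semistability, and they give $p_g\geq q^2/4$. Hence $4\chi(\mathcal O_S)\geq(q-2)^2$. Let $K$ be the pull-back of the canonical class of the minimal model. By the Severi inequality \cite{pardini}, $K^2\geq4\chi(\mathcal O_S)$. Since $K$ is nef and $K_S-K$ is effective, the Hodge index theorem gives
$$2g-2\geq C^2+K\cdot C\geq C^2+(q-2)\sqrt{C^2}\geq4q+8.$$

If $W$ is not semistable, it contains a subspace of rank one and dimension greater than $q/2$. By the Castelnuovo--de Franchis theorem there is a fibration $S\to D$ onto a curve of genus $b>q/2$. Its general fibre $F$ has genus $\gamma\geq q-b\geq1$. Set $e=C\cdot F$. This number is positive because $C^2>0$.

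Let $N$ be the pull-back of the relative canonical class of the relatively minimal model. Then $N$ is nef, $K_{S/D}-N$ is effective and $N\cdot F=2\gamma-2$. Write $N=\lambda C+N'$ and $F=\mu C+F'$ with $N'$ and $F'$ orthogonal to $C$. From $N^2\geq0$, $F^2=0$ and the Hodge index theorem we get $N'\cdot F'\leq\lambda\mu C^2$. Hence $(N\cdot F)\,C^2\leq2(N\cdot C)(F\cdot C)$. By adjunction,
$$2g-2=C^2+e(2b-2)+K_{S/D}\cdot C\geq C^2+e(2b-2)+\frac{(q-b-1)\,C^2}{e}.$$

If $e=1$, then $C\cong D$, and this inequality is absurd. If $e=2$ or $e=3$, the right hand side is at least $16+4(b-1)+4(q-b-1)=4q+8$. If $e\geq4$, it is at least $16+4(2b-2)\geq4q+12$. In all cases $g\geq2q+5$.
\end{proof}

\end{document}
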